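# Solutions of the Tetrahedron Equation on $q$-Weyl Modules with Non-Integral Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $R$-matrix of the symmetric butterfly quiver satisfies the tetrahedron equation as an identity of formal series. Its discrete coordinate representation was obtained under an integrality condition on the parameters. We construct a solution of the same $RLLL$ relation with non-integral spectrum, and prove the tetrahedron equation for it with absolutely convergent sums. The solution mixes Fock, anti-Fock and two-sided $q$-Weyl modules, and depends on a new continuous parameter $z$. For $0<q<1$ and $z<0$ it is unitary, exists for every signature, and is unique up to phases. It continues analytically to generic complex $q$ and $z$ with $|q|<1$.

## 1 Introduction

Inoue, Kuniba, Sun, Terashima and Yagi [IKSTY, Theorem 4.3] solved the tetrahedron equation [Z]

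$$R_{124}R_{135}R_{236}R_{456}=R_{456}R_{236}R_{135}R_{124}\tag{1.1}$$

by a product of four quantum dilogarithms and a monomial operator. Their $R$ obeys the $RLLL$ relation of the quantized six-vertex model [KMY] with all its parameters. The theorem is an identity of formal series. In the coordinate representation, each site carries a diagonal operator with eigenvalues

$$\kappa=q^{2(n+g)},\qquad n\in\mathbb Z,$$

and the matrix elements of $R$ are computed under the assumption $g\in\mathbb Z$ [IKSTY, Theorem 5.2]. For $g=0$ and $n\ge0$, the equation becomes the Fock space identity of [KV, BS], in which all sums are finite.

Sergeev [S] treated products of Fock and anti-Fock modules, also with integral spectrum. Solutions with continuous spins were given in [BMS] and, over several locally compact abelian groups, in [BKMS]. The symmetric butterfly construction was extended to the 3D reflection equation in [IK]. We know of no earlier version of this $R$-matrix in which $\kappa$ has discrete non-integral spectrum and the sums in (1.1) converge.

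This paper constructs one. We put labels on the edges of the wiring diagram, in the spirit of the colours in [Z]. According to the signs of the labels, a crossing carries a Fock module, an anti-Fock module, or a two-sided module with $q^{2g}\in z^{\pm1}q^{2\mathbb Z}$. The results are the following.

1. For $0<q<1$, $z<0$ and every choice of signs, there is a unitary $R$ satisfying (1.1) and the $RLLL$ relation (Theorems 4.2 and 4.3). When all signs agree, it is the Fock space solution.
2. All parameters of the quantized six-vertex model can be included (Theorem 4.4).
3. This $R$ is the only unitary solution of the $RLLL$ relation on these spaces, up to phases. The two-sided modules alone carry no unitary solution, so the mixing is necessary (Corollary 5.3).
4. Both equations continue to generic complex $q$ and $z$ with $0<|q|<1$ (Theorem 6.2).

To give a sample of the matrix elements, put $p=q^2$. In the block where the mixing occurs on both sides, they read

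$$\pm\,\frac{q^{\alpha\beta}(a,b;p)_\infty}{(p;p)_\infty}\sqrt{w(x)w(y)}\;{}_2\phi_2\!\left({1/x,\,1/y\atop a,\,b};p,\,abxy\right),\qquad w(x)=\frac{|x|\,(px;p)_\infty}{(ax,bx;p)_\infty}.\tag{1.2}$$

Here $a=p^\alpha$ and $b=p^\beta$ with integers $\alpha,\beta\ge1$ are conserved quantities, and $x,y$ run over sets $p^{\mathbb Z_{\ge0}}\cup z^{\pm1}p^{\mathbb Z}$. The six exponents $g$ in (1.1) are not independent in our solution: modulo $\mathbb Z$, each is $0$ or $\pm\log z/\log p$.

The method is to let the Fock space solution act on multiplicity spaces of representations of the reflection equation algebra. In rank one this idea is due to De Commer [DC]. He used the Podleś sphere to recover the extended quantum $SU(1,1)$ of [KK], which circumvents Woronowicz's no-go theorem [W]. Highest weight representations of the reflection equation algebra, and the parameter that becomes our $z$, were studied by De Commer and Moore [DM]. The functions in (1.2) are the $q$-Meixner functions of Groenevelt and Koelink [GK]. We prove what we need about these objects. The Fock space case (Theorem 2.1) is used as an input.

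Section 2 introduces the state spaces. Section 3 develops the representation theory. Section 4 defines $R$ and proves the two equations. Section 5 treats matrix elements and uniqueness, and Section 6 the analytic continuation. Appendix A constructs the highest weight modules.

## 2 Labelled wiring diagrams

Until Section 6 we assume $0<q<1$. Throughout, $p=q^2$.

### 2.1 Modules at a crossing

A crossing has two nonzero real labels $(\lambda_1,\lambda_2)$ on its left and two labels $(\lambda_1',\lambda_2')$ on its right. There are three types.

| type | left labels | range of $\kappa$ | right labels |
|---|---|---|---|
| Fock | $\lambda_1=\lambda_2$ | $1,p,p^2,\dots$ | $(\lambda_1,\lambda_2)$ |
| anti-Fock | $\lambda_1\lambda_2<0$ | $p^{-1},p^{-2},\dots$ | $(p\lambda_2,\lambda_1/p)$ |
| Weyl | $\lambda_1\lambda_2<0$ | $(\lambda_2/\lambda_1)p^{\mathbb Z}$ | $(\lambda_1,\lambda_2)$ |

The ranges are disjoint, so $\kappa$ determines the type. In the three cases,

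$$\kappa=p^\ell\lambda_2/\lambda_1'=p^\ell\lambda_2'/\lambda_1\tag{2.1}$$

with $\ell\ge0$, $\ell\le0$ and $\ell\in\mathbb Z$, respectively. Write $\varepsilon_a=\operatorname{sgn}\lambda_a$ and $\varepsilon=\operatorname{diag}(\varepsilon_a)$, and likewise with primes. On orthonormal vectors $|\kappa\rangle$ define

$$\begin{aligned}A|\kappa\rangle&=\varepsilon_2\varepsilon_2'\,|1-p\kappa|^{1/2}\,|p\kappa\rangle,& B|\kappa\rangle&=\operatorname{sgn}(\kappa)\,|\kappa|^{1/2}\,|\kappa\rangle,\\ C|\kappa\rangle&=-q\,|\kappa|^{1/2}\,|\kappa\rangle,& D|\kappa\rangle&=|1-\kappa|^{1/2}\,|\kappa/p\rangle.\end{aligned}\tag{2.2}$$

Then $AD=1-\kappa$, $DA=1-p\kappa$ and $BC=-q\kappa$. Moreover,

$$L=\begin{pmatrix}A&B\\C&D\end{pmatrix}\quad\text{satisfies}\quad L^{-1}=\begin{pmatrix}D&-qB\\-q^{-1}C&A\end{pmatrix}=\varepsilon'L^*\varepsilon.\tag{2.3}$$

### 2.2 State spaces

Call $\lambda\in(\mathbb R^\times)^n$ *admissible* if there are $\mu_+>0>\mu_-$ with

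$$\lambda_a=\mu_{\varepsilon_a}\,p^{\#\{b>a\,:\,\varepsilon_b\ne\varepsilon_a\}}.$$

The signs are arbitrary, and we set $z=\mu_-/\mu_+$. Consecutive entries of an admissible sequence form an admissible sequence. A crossing of two adjacent entries preserves admissibility and $\mu_\pm$.

Take the wiring diagram of a reduced word $\mathbf i=i_1\cdots i_l$, with admissible labels $\lambda$ at its left end. A *state* assigns to each crossing, from left to right, a value of $\kappa$ allowed by the labels on its left. This determines the labels of all edges. A *sector* is the set of states with given edge labels.

Let $\mathcal H_{\mathbf i}(\lambda)$ be the $\ell^2$-space of states. Let $L_{\mathbf i}$ be the product, from left to right, of the $n\times n$ matrices obtained by placing the $L$ of the $t$-th crossing in rows and columns $i_t,i_t+1$ of the identity.

Crossings are named by their pairs of wires and numbered lexicographically. Thus for three wires $1,2,3$ stand for $(12),(13),(23)$, and

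$$M:=L_{121}=\begin{pmatrix}A_1A_3+B_1A_2C_3&A_1B_3+B_1A_2D_3&B_1B_2\\C_1A_3+D_1A_2C_3&C_1B_3+D_1A_2D_3&D_1B_2\\C_2C_3&C_2D_3&D_2\end{pmatrix},$$

$$M':=L_{212}=\begin{pmatrix}A_2&A_1B_2&B_1B_2\\C_2A_3&A_1D_2A_3+C_1B_3&B_1D_2A_3+D_1B_3\\C_2C_3&A_1D_2C_3+C_1D_3&B_1D_2C_3+D_1D_3\end{pmatrix}.$$

We look for operators $R:\mathcal H_{121}(\lambda)\to\mathcal H_{212}(\lambda)$ that preserve the right labels. Such a family acts on any triangle of a larger diagram, using the three labels on the left of that triangle. Both sides of (1.1) are then operators $\mathcal H_{123121}(\lambda)\to\mathcal H_{323123}(\lambda)$.

The $RLLL$ relation is

$$RM=M'R,\qquad RM^{-1}=M'^{-1}R.\tag{2.4}$$

It is read on matrix elements, where all sums are finite.

### 2.3 The Fock space solution

Let $F=\ell^2(\mathbb Z_{\ge0})$, with $\mathbf k|m\rangle=q^m|m\rangle$ and $\mathbf a|m\rangle=\sqrt{1-p^m}\,|m-1\rangle$. For Fock crossings we write $T$, $T_i$ and $T_{\mathbf i}$ in place of $L$, $L_i$ and $L_{\mathbf i}$. Thus

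$$T=\begin{pmatrix}\mathbf a^*&\mathbf k\\-q\mathbf k&\mathbf a\end{pmatrix}.$$

This matrix is unitary. A direct check shows that $T$, and hence each $T_i$, also satisfies

$$\sum_b p^b\,(T_{ab})^*T_{cb}=p^a\delta_{ac}.\tag{2.5}$$

**Theorem 2.1** ([KV, BS]; see [K, Chapter 3]). *There is a real unitary operator $R^0$ on $F^{\otimes3}$ that fixes $|0,0,0\rangle$, satisfies $R^0T_{121}=T_{212}R^0$, and solves (1.1).*

## 3 Reflection equation algebra

### 3.1 Highest weight modules

Let $P$ be the flip of $\mathbb C^n\otimes\mathbb C^n$, and put

$$G=G_0P,\qquad G_0=\sum_{a,b}q^{\delta_{ab}}E_{aa}\otimes E_{bb}+(q-q^{-1})\sum_{a>b}E_{ab}\otimes E_{ba}.$$

Superscripts $[1],[2]$ refer to the two tensor factors. A *reflection matrix* is a self-adjoint $n\times n$ matrix $K$ of bounded operators such that $W=K^{[2]}GK^{[2]}$ commutes with $G$. Explicitly,

$$W_{ab,cd}=q^{\delta_{ac}}K_{bc}K_{ad}+(q-q^{-1})\delta_{ac}\sum_{e<a}K_{be}K_{ed}.\tag{3.1}$$

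An equivalent form of the condition is

$$K^{[2]}\hat K=\hat K^*K^{[2]},\qquad \hat K:=GK^{[2]}G^{-1}=G_0K^{[1]}G_0^{-1}.\tag{3.2}$$

As a matrix in the second factor, $\hat K$ is upper triangular with diagonal entries $q^{E_{aa}}Kq^{-E_{aa}}$.

The standard $RTT$ relation says that $T_i^{[1]}T_i^{[2]}$ commutes with $G$. Conjugation by this unitary takes $K^{[2]}$ to $(T_i^*KT_i)^{[2]}$. Hence $T_i^*KT_i$ is again a reflection matrix, acting on the tensor product with $F$.

A vector $v$ is *singular of weight* $\lambda$ if $K_{ab}v=\delta_{ab}\lambda_av$ for all $a\le b$. Let $\alpha_i=e_i-e_{i+1}$ and $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$, and write $|\beta|$ for the height of $\beta\in Q_+$.

**Lemma 3.1** (cf. [DM]). *Let $v$ be a unit singular vector of weight $\lambda\in(\mathbb R^\times)^n$. Let $V$ be the span of all monomials in the $K_{ab}$ applied to $v$.*

*(a) There is an orthogonal grading $V=\bigoplus_{\beta\in Q_+}V_\beta$ with finite-dimensional pieces and $V_0=\mathbb Cv$. On $V$ one has $K=U^*\varepsilon U$, where $U$ is upper triangular and $U_{aa}=|\lambda_a|^{1/2}q^{\beta_a}$ on $V_\beta$. The entries $K_{ab}$ and $U_{ab}$ have degree $e_b-e_a$.*

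*(b) $K^{[1]}U^{[2]}=U^{[2]}\hat K$.*

*(c) The closure $\overline V=\overline V(\lambda)$ depends only on $\lambda$, up to unitary equivalence. In it, the joint kernel of the $K_{ab}$ with $a<b$ is $\mathbb Cv$.*

*(d) For an interval $I\subset\{1,\dots,n\}$, let $V_I$ be the sum of the $V_\beta$ with $\beta$ supported in $I$. The $I\times I$ block of $K$ makes $V_I$ a copy of $V(\lambda_I)$, whose triangular factor is the block of $U$.*

*Proof.* We construct $U$ row by row, with $U_{ab}v=0$ for $a<b$. Suppose $m-1$ rows are known. Then $K=\tilde U^*\tilde E\tilde U$, where $\tilde U$ has these rows followed by rows of the identity, and $\tilde E=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_{m-1},S)$ for a self-adjoint block $S$. By (3.2),

$$\tilde E^{[2]}Q=Q^*\tilde E^{[2]},\qquad Q=\tilde U^{[2]}\hat K(\tilde U^{[2]})^{-1}.\tag{3.3}$$

The matrix $Q$ is upper triangular in the second factor, so the $(m,m)$ entry of (3.3) gives

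$$S_{mm}K_{bc}=p^{\delta_{mc}-\delta_{mb}}K_{bc}S_{mm}.$$

Also $S_{mb}v=\delta_{mb}\lambda_mv$ for $b\ge m$. Hence the symmetric operator $S_{mm}$ is diagonalizable on $V$, with eigenvalues in $\lambda_mp^{\mathbb Z}$. Put $U_{mm}=|S_{mm}|^{1/2}$ and $U_{mb}=\varepsilon_mU_{mm}^{-1}S_{mb}$. The joint eigenspaces of the $U_{aa}$ define a grading with the stated degrees.

When all rows are known, the left side of (3.3) is upper triangular and the right side is lower triangular. So $Q$ is diagonal, with entries $U_{aa}q^{E_{aa}}Kq^{-E_{aa}}U_{aa}^{-1}=K$. This is (b).

Write (b) as $K^{[1]}U^{[2]}G_0=U^{[2]}G_0K^{[1]}$. The $(ab,cd)$ entry of the right side is

$$q^{\delta_{ad}}U_{bd}K_{ac}+(q-q^{-1})\delta_{ad}\sum_{e<a}U_{be}K_{ec}.$$

By induction on $a$, each product $UK$ of entries is a universal real combination of products $KU$. Taking adjoints, entries of $K$ can be moved to the right past entries of $U^*$. Since $K_{ab}v=\varepsilon_b|\lambda_b|^{1/2}(U_{ba})^*v$, the space $V$ is spanned by monomials in the $(U_{ab})^*$ applied to $v$. This completes (a).

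The same rewriting computes $\langle v,xv\rangle$ from $\lambda$ for every monomial $x$ in the $K_{ab}$. This gives the first claim of (c). A homogeneous vector killed by all $K_{ab}$ with $a<b$ is killed by all $U_{ab}$ with $a<b$, by induction on $a$. It is therefore orthogonal to every $V_\beta$ with $\beta\ne0$. This gives the second claim.

If $a<b$ are not both in $I$, then $K_{ab}$ and $U_{ab}$ kill $V_I$ by degree. So on $V_I$ the block of $K$ is a reflection matrix by (3.1), and it equals $U_I^*\varepsilon U_I$. The subspace that this block generates from $v$ is graded. It is thus stable under the $U_{aa}^{\pm1}$ and the entries of $U_I^*$, so it equals $V_I$. ∎

Let $\mathcal E$ be a Hilbert space. Call a vector of $\overline V\otimes\mathcal E$ *rapid* if its component of degree $\beta$ is $O(q^{s|\beta|})$ for every $s$. The entries of $U^{\pm1}$ and $U^*$ are polynomials in the $K_{ab}$ and $U_{aa}^{\pm1}$. Their norms on $V_\beta$ grow at most exponentially in $|\beta|$, so they preserve rapid vectors.

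### 3.2 Tensor product with the Fock space

Let $\lambda$ be admissible, fix $i$, and put $K'=T_i^*KT_i$. In this subsection and the next, indices $1,2$ stand for $i,i+1$. Write $(\lambda_1,\lambda_2)=(p\mu,\nu)$ and $I=\{i,i+1\}$.

On $V_I$, the $(12,22)$ entry of $[G,W]=0$ shows that $p^{-1}K_{11}+K_{22}$ commutes with $K_{12}$ and $K_{21}$. The factorization in Lemma 3.1 gives $K_{11}K_{22}-pK_{21}K_{12}=\lambda_1\lambda_2$. Let $v_m$ be the unit vector in the direction of $K_{21}^mv$. Then

$$K_{11}v_m=\mu p^{m+1}v_m,\qquad K_{22}v_m=(\mu+\nu-\mu p^m)v_m,\qquad K_{12}v_m=b_mv_{m-1},\tag{3.4}$$

where $b_m=\sqrt{\mu(1-p^m)(\mu p^m-\nu)}$. If $\lambda_1=\lambda_2$, then $b_1=0$ and $V_I=\mathbb Cv$. Otherwise $b_m>0$ for all $m\ge1$.

Let $\kappa$ be allowed by $(\lambda_1,\lambda_2)$, with right labels $\lambda'$ and with $\ell$ as in (2.1). Define

$$\psi_\kappa=\sum_{m\ge\max(0,-\ell)}c_m\,v_m\otimes|m+\ell\rangle.\tag{3.5}$$

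For the Fock type this means $v\otimes|\ell\rangle$. For the other types,

$$\frac{c_{m+1}}{c_m}=\frac{q^{m+\ell}(\lambda_2'-p^m\lambda_1)}{b_{m+1}\sqrt{1-p^{m+\ell+1}}},\qquad\sum_mc_m^2=1,\qquad(\varepsilon_2')^mc_m>0.\tag{3.6}$$

The ratio is $O(q^m)$, so $\psi_\kappa$ is rapid.

**Proposition 3.2.** *The vector $\psi_\kappa$ is singular of weight $\lambda'$ for $K'$. It thus defines an isometric intertwiner $\Phi_\kappa:\overline V(\lambda')\to\overline V(\lambda)\otimes F$. The images of the $\Phi_\kappa$ are mutually orthogonal and span $\overline V(\lambda)\otimes F$.*

*Proof.* First let $n=2$. The case $\lambda_1=\lambda_2$ is clear, so assume $\mu\nu<0$. By (3.4), $(K-\mu)(K-\nu)=0$ and $p^{-1}K_{11}+K_{22}=\mu+\nu$. Both relations pass to $K'$, by unitarity and (2.5). With $x=p^{-1}K'_{11}$ they give

$$K'_{21}K'_{12}=-(x-\mu)(x-\nu),\qquad xK'_{12}=p^{-1}K'_{12}x.\tag{3.7}$$

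Hence $\ker K'_{12}$ is spanned by singular vectors with $\lambda_2'\in\{\nu,\mu\}$. Such a vector $\psi$ is characterized by

$$(K-\lambda_2')\binom{\mathbf k\psi}{\mathbf a\psi}=0.$$

These equations can be solved separately for each $\ell$. On a vector of the form (3.5), both rows give the recursion (3.6). The second row also gives $(\nu-\lambda_2')c_0=0$ when $\ell>0$. So the $\psi_\kappa$ form an orthonormal basis of $\ker K'_{12}$.

Next, $x$ is injective. Indeed,

$$x=p^{-1}K_{11}\mathbf a\mathbf a^*+K_{22}\mathbf k^2-q^{-1}(K_{12}\mathbf a\mathbf k+K_{21}\mathbf k\mathbf a^*).$$

For fixed $\ell$ this is a Jacobi matrix. Its diagonal entries are $O(p^m)$, and its off-diagonal entries are nonzero and asymptotic to $-|\mu\nu|^{1/2}q^{m+\ell}$. A null sequence therefore satisfies $f_{m+1}=-(q^{-1}+o(1))f_{m-1}+o(1)f_m$, and it is unbounded unless it is zero.

On any nonzero closed invariant subspace, $x$ thus has norm $\rho>0$. By (3.7), $K'_{12}$ kills the nonzero spectral subspace $|x|>p\rho$ there. So the orthogonal complement of the modules generated by the $\psi_\kappa$ is zero.

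Now let $n$ be arbitrary. The upper entries of $K'$ outside the block are combinations of such entries of $K$, so they kill $\overline V_I\otimes F$. Also $K'_{aa}=\lambda_a$ there for $a\notin I$. Thus $\psi_\kappa$ is singular.

By Lemma 3.1(c), the projection onto the module generated by $\psi_\kappa$ sends any other $\psi_{\tilde\kappa}$ to a multiple of $\psi_\kappa$, hence to zero. This gives orthogonality.

Let $N$ be the orthogonal complement of all these modules. By the case $n=2$, it is orthogonal to $v\otimes F$. From $T_iK'=KT_i$ and (2.5),

$$K_{ef}\otimes1=\sum_{a,b}p^{\,b-f}\big((T_i)_{fb}\big)^*(T_i)_{ea}K'_{ab}.$$

So the closed span of $(1\otimes B(F))N$ is stable under every $K_{ef}\otimes1$. It is also orthogonal to $v\otimes F$, and therefore it is zero. ∎

Appendix A shows that $V(\lambda)$ exists for every admissible $\lambda$.

### 3.3 The matrix $L$ on the multiplicity space

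Let $U'$ be the triangular factor on $V(\lambda')$.

**Proposition 3.3.** *The map $\Phi_\kappa\otimes1$ sends rapid vectors to rapid vectors, and on them*

$$(UT_i)_{ab}\,\Phi_\kappa=\sum_{c,\tilde\kappa}\langle\tilde\kappa|(L_i)_{ac}|\kappa\rangle\,\Phi_{\tilde\kappa}\,U'_{cb}.\tag{3.8}$$

*Proof.* We first work on $V(\lambda')$. Its image under $\Phi_\kappa$ consists of rapid vectors, because $\psi_\kappa$ is rapid. Lemma 3.1(b) and the $RTT$ relation give

$$K'^{[1]}(UT_i)^{[2]}=(UT_i)^{[2]}\hat K'.$$

Combining this with Lemma 3.1(b) on $V(\lambda')$, we see that each entry of $UT_i\Phi_\kappa U'^{-1}$ is an intertwiner. The $(a,b)$ entry is determined by its value on the generating vector, which is

$$|\lambda_b'|^{-1/2}(UT_i)_{ab}\psi_\kappa.$$

Outside the block, this is $\delta_{ab}\psi_\kappa$. Inside the block, it is a singular vector of weight $\lambda'$, with $\ell$ shifted by $1,0,0,-1$ for $ab=11,12,21,22$. This defines a matrix $\tilde L$, with entries $\tilde A,\tilde B,\tilde C,\tilde D$, acting on the span of the $\psi_\kappa$. We must show that $\tilde L=L$.

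On $\psi_\kappa$ we have

$$(UT)_{21}=-qU_{22}\mathbf k,\qquad(UT)_{22}=U_{22}\mathbf a,\qquad(UT)_{12}=\varepsilon_1U_{11}^{-1}(TK')_{12}=\varepsilon_1\lambda_2'U_{11}^{-1}\mathbf k.$$

By (2.1), $\tilde C=C$ and $\tilde B=B$. By the sign convention in (3.6), $\tilde D$ has nonnegative entries. The identity $(UT)^*\varepsilon UT=K'$ gives $\tilde L^*\varepsilon\tilde L=\varepsilon'$. Its $(2,2)$ entry forces $\tilde D=D$, and its $(2,1)$ entry then forces $\tilde A=A$. This proves (3.8) on $V(\lambda')$.

The entries $21$ and $22$ of (3.8) combine to give

$$\mathbf k^{-1}\mathbf a\,\Phi_\kappa=\Phi_\kappa Y+\Phi_{\kappa/p}Y',$$

where $Y$ and $Y'$ are multiples of $U_{11}'^{-1}U'_{12}$ and $U_{11}'^{-1}U'_{22}$. Iterating, we find for every $s$ constants $c,s'$ with

$$\|\mathbf k^{-s}\Phi_\kappa u\|\le c\,q^{-s'|\beta|}\|u\|\qquad(u\in V(\lambda')_\beta).$$

Finally, the coefficient of $|m\rangle$ in $\Phi_\kappa u$ has degree $s_i\beta+(m-\ell)\alpha_i$, where $s_i$ is the simple reflection. This holds for $\psi_\kappa$, and applying any $K'_{ab}$ preserves the rule. That degree has height at most $2|\beta|+m+|\ell|$. Summing over $\beta$ proves the first claim and extends (3.8) to rapid vectors. ∎

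## 4 The operator $R$

### 4.1 Definition of $R$

Applying (3.5) at each crossing from left to right gives a map

$$\Lambda_{\mathbf i}:\mathcal H_{\mathbf i}(\lambda)\to\overline V(\lambda)\otimes F^{\otimes l}.$$

The copies of $F$ are indexed by the crossings. By Proposition 3.2 and Lemma 3.1(c), $\Lambda_{\mathbf i}$ is an isometry onto the joint kernel of the upper entries of $K_{\mathbf i}=T_{\mathbf i}^*KT_{\mathbf i}$. It takes states with right labels $\lambda'$ to singular vectors of weight $\lambda'$.

For $n=3$ we have $R^0K_{121}=K_{212}R^0$. Therefore

$$R:=\Lambda_{212}^*\,R^0\,\Lambda_{121}\tag{4.1}$$

is unitary, preserves right labels, and satisfies $R^0\Lambda_{121}=\Lambda_{212}R$. It is real, since all coefficients in its construction are real.

**Lemma 4.1.** *Let $n$ be arbitrary. If $\mathbf i'$ arises from $\mathbf i$ by a move $(i,i+1,i)\to(i+1,i,i+1)$, then $R^0\Lambda_{\mathbf i}=\Lambda_{\mathbf i'}R$, where $R^0$ and $R$ act on the three crossings involved. If $\mathbf i'$ arises by interchanging adjacent letters $i,j$ with $|i-j|\ge2$, then $\Lambda_{\mathbf i}=\Lambda_{\mathbf i'}$.*

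*Proof.* The letters before the move only replace $v$ by another singular vector, so we may omit them. Each letter after the move acts by

$$u\longmapsto\sum_m\frac{c_m}{b_1\cdots b_m}\,K_{k+1,k}^m\,u\otimes|m+\ell\rangle,$$

where $k$ is the letter and $K$ is the current reflection matrix. On singular vectors of a given weight, this map is linear and isometric, and it commutes with intertwiners. So these letters may be omitted too.

For the braid move, only the block of $K$ with indices $i,i+1,i+2$ is used. Lemma 3.1(d) then reduces the claim to (4.1).

For the interchange, conjugation by $T_i$ leaves $K_{j+1,j}$ unchanged, and the crossing at level $i$ leaves $\lambda_j,\lambda_{j+1}$ unchanged. By (3.1), the entry of $[G,W]=0$ in row $(i+1,j+1)$ and column $(i,j)$, for $i<j$, is $[K_{i+1,i},K_{j+1,j}]=0$. So the two double sums agree term by term. ∎

### 4.2 The tetrahedron equation

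**Theorem 4.2.** *For every admissible $\lambda\in(\mathbb R^\times)^4$, the operators (4.1) satisfy*

$$R_{124}R_{135}R_{236}R_{456}=R_{456}R_{236}R_{135}R_{124}$$

*as unitaries $\mathcal H_{123121}(\lambda)\to\mathcal H_{323123}(\lambda)$. The sums over intermediate states converge absolutely.*

*Proof.* Each side corresponds to a chain of braid moves and interchanges from $\mathbf i=123121$ to $\mathbf i'=323123$. By Lemma 4.1,

$$\Lambda_{\mathbf i'}\,R_{124}R_{135}R_{236}R_{456}=R^0_{124}R^0_{135}R^0_{236}R^0_{456}\,\Lambda_{\mathbf i},$$

and likewise for the opposite order. The right sides agree by Theorem 2.1. The module $V(\lambda)$ exists by Proposition A.1, and $\Lambda_{\mathbf i'}$ is injective. This proves the equation.

For absolute convergence we use the conservation law (4.3) below, whose proof does not depend on this theorem. With the external states fixed, it leaves one free variable $\tau$ on each side. The internal values are

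$$\kappa_2,\kappa_5\propto\tau,\qquad\kappa_1,\kappa_3,\kappa_4,\kappa_6\propto\tau^{-1}.\tag{4.2}$$

As functions of $\tau$, the two outer factors are parts of a row and a column of unitary matrices. The two middle factors are bounded by $1$. The Cauchy–Schwarz inequality completes the proof. ∎

### 4.3 The $RLLL$ relation

**Theorem 4.3.** *The operator $R$ satisfies (2.4).*

*Proof.* Let $\xi$ be a state with right labels $\lambda'$. By Proposition 3.3, $\Lambda_{\mathbf i}\xi$ is rapid and

$$(UT_{\mathbf i})_{ab}\Lambda_{\mathbf i}\xi=|\lambda_b'|^{1/2}\Lambda_{\mathbf i}(L_{\mathbf i})_{ab}\xi.$$

Put $Y=|\lambda_b'|^{-1/2}(UT_{212})_{ab}$. The operator $R^0$ commutes with $U$ and intertwines $T_{121}$ with $T_{212}$. So for states $\xi$ and $\eta$,

$$\langle\eta|RM_{ab}|\xi\rangle=\langle Y^*\Lambda_{212}\eta,\,R^0\Lambda_{121}\xi\rangle=\sum_{\zeta}\langle\Lambda_{212}\eta,\,Y\Lambda_{212}\zeta\rangle\langle\zeta|R|\xi\rangle=\langle\eta|M'_{ab}R|\xi\rangle.$$

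Moving $Y$ across the inner product is allowed because the vectors are rapid.

The same argument gives $R^*M'=MR^*$. Taking adjoints and using $M^{-1}=\varepsilon'M^*\varepsilon$, and the same formula for $M'$, we obtain the second half of (2.4). ∎

We have $M_{13}(M^{-1})_{31}=\kappa_1\kappa_2$ and $M_{31}(M^{-1})_{13}=\kappa_2\kappa_3$, and the same for $M'$. Hence, for any solution of (2.4), the element $\langle\kappa_1',\kappa_2',\kappa_3'|R|\kappa_1,\kappa_2,\kappa_3\rangle$ vanishes unless

$$\kappa_1\kappa_2=\kappa_1'\kappa_2',\qquad\kappa_2\kappa_3=\kappa_2'\kappa_3'.\tag{4.3}$$

### 4.4 Parameters of the quantized six-vertex model

In [IKSTY, Section 7], each crossing has parameters $r,s,t,w\in\mathbb C^\times$ and operators obeying

$$\mathsf Z\mathsf X=q\mathsf X\mathsf Z,\quad\mathsf X\mathsf Y=q\mathsf Y\mathsf X,\quad\mathsf Y\mathsf Z=rs+q^{-1}tw\mathsf X^2,\quad\mathsf Z\mathsf Y=rs+q\,tw\mathsf X^2.$$

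The eighteen equations of [IKSTY, Appendix D] are the entries of (2.4) with $L$ replaced by $r^{-1}\begin{pmatrix}\mathsf Y&w\mathsf X\\t\mathsf X&\mathsf Z\end{pmatrix}$.

At the crossing of wires $j<k$, choose $\phi_{jk},\phi_{kj}\in\mathbb C$ with

$$s/r=e^{\phi_{jk}+\phi_{kj}},\qquad t/w=-qe^{\phi_{kj}-\phi_{jk}}.$$

The relations are then realized on each of our modules by

$$\frac1r\begin{pmatrix}\mathsf Y&w\mathsf X\\t\mathsf X&\mathsf Z\end{pmatrix}=\varepsilon^{1/2}\,L\,(\varepsilon'^{1/2})^{-1}\operatorname{diag}(e^{\phi_{kj}},e^{\phi_{jk}}),\tag{4.4}$$

where $(-1)^{1/2}=\mathrm i$. The sign matrices turn $C=-q\operatorname{sgn}(\kappa)B$ into $C=-qB$. One finds $\kappa=-tw\mathsf X^2/(qrs)$, which is $q^{2(n+g)}$ in the notation of [IKSTY, Section 5.2].

Put $h=\log|\kappa|/\log p$ at each crossing, and define

$$R^\phi=e^{(\phi_{13}-\phi_{23})h_1-\phi_{32}h_2}\;R\;e^{-\phi_{12}h_2-(\phi_{21}-\phi_{31})h_3}.\tag{4.5}$$

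**Theorem 4.4.** *For arbitrary parameters $(r,s,t,w)$ at the six crossings, $R^\phi$ satisfies the $RLLL$ relation for (4.4), and it satisfies (1.1) with absolutely convergent sums. It is unitary when the $\phi_{jk}$ are purely imaginary.*

*Proof.* In the diagram of $\mathbf i$, let $\Sigma_{jk}$ be the sum of $\phi_{jm}$ over the wires $m$ that $j$ meets before $k$. Put

$$\Delta_{\mathbf i}=\prod_{j<k}e^{(\Sigma_{jk}-\Sigma_{kj})h_{(jk)}}.$$

Then $R^\phi=\Delta_{212}R\Delta_{121}^{-1}$. We have

$$\operatorname{diag}(e^u,e^v)\,L=e^{(u-v)h}Le^{-(u-v)h}\operatorname{diag}(e^v,e^u).$$

So the product of the matrices (4.4) along $\mathbf i$ equals $\Delta_{\mathbf i}L_{\mathbf i}\Delta_{\mathbf i}^{-1}$, up to scalar diagonal matrices at the two ends. These are the same for $121$ and $212$. Theorem 4.3 now gives the $RLLL$ relation.

By (4.3), $R$ commutes with $e^{(u_1-u_2)h_1+(u_1-u_3)h_2+(u_2-u_3)h_3}$ for all $u_1,u_2,u_3$. Hence $R^\phi=\Delta_{\mathbf i'}R\Delta_{\mathbf i}^{-1}$ for a braid move $\mathbf i\to\mathbf i'$ in any diagram. The factors $\Delta$ at intermediate states cancel, and (1.1) follows from Theorem 4.2. ∎

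## 5 Matrix elements and uniqueness

### 5.1 Recursion relations

A *line* is the set of states in a sector with $(\kappa_1,\kappa_2,\kappa_3)=(1/(ax),\,x,\,1/(bx))$ for fixed $a$ and $b$. Put

$$J=M_{11}(M^{-1})_{11}=(A_1A_3+B_1A_2C_3)(D_1D_3+C_1D_2B_3).$$

By (2.4), $RJ=(1-\kappa_2)R$. On a line, $J$ is a symmetric Jacobi matrix. Its diagonal entry $\delta(x)$, and its entry $\gamma(x)$ between $x$ and $px$, satisfy

$$\delta(x)=\frac{(1-ax)(1-bx)+p(1-x)}{abx^2},\qquad\gamma(x)^2=\frac{(1-ax)(1-bx)(1-px)}{p\,a^2b^2x^4}.\tag{5.1}$$

Within a line, $\gamma$ is nonzero and has constant sign. The row of $R$ with $\kappa_2'=y$ is an eigenvector of $J$ with eigenvalue $1-y$. The $(3,3)$ entries of (2.4) give the same statement for columns, with sites $1$ and $3$ interchanged.

**Lemma 5.1.** *(a) On a line, each eigenspace of $J$ in $\ell^2$ has dimension at most one.*

*(b) A solution of (2.4) between two given sectors is determined by any one of its rows, or by any one of its columns. The bounded solutions form a space of dimension at most one.*

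*Proof.* (a) This is clear if the line has an endpoint. Otherwise, the Wronskian of two $\ell^2$ solutions is constant. It tends to zero as $|x|\to\infty$, because $\gamma(x)\to0$.

(b) The entries $11$, $12$, $21$ of $M'$ and $M'^{-1}$ are single shifts of $\kappa_2$, $\kappa_1$ or $\kappa_3$, in both directions. So (2.4) expresses the neighbours of a row through that row. Columns are treated in the same way, using the entries $33$, $23$, $32$ of $M^{\pm1}$. Now apply (4.3) and (a). ∎

Fix the left and right labels; we call this a *block*. By the table in Section 2.1, the word $121$ has two sectors exactly when $\varepsilon_1\ne\varepsilon_2$ and $\varepsilon_3'=\varepsilon_3$. The word $212$ has two exactly when $\varepsilon_2\ne\varepsilon_3$ and $\varepsilon_1'=\varepsilon_1$. Otherwise each has one.

Both words have two sectors only in the *alternating block* $\varepsilon=\varepsilon'=\pm(+,-,+)$. There, on each side, the sectors are (anti-Fock, Fock, anti-Fock) and (Weyl, Weyl, Weyl). We call them $+$ and $-$, after the sign of $\kappa_2$.

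### 5.2 The alternating block

In this block $a=p^\alpha$ and $b=p^\beta$ with integers $\alpha,\beta$. We take $\alpha,\beta\ge1$. Then $x=\kappa_2$ and $y=\kappa_2'$ run over

$$\mathcal X=p^{\mathbb Z_{\ge0}}\cup(\lambda_3/\lambda_2)p^{\mathbb Z},\qquad\mathcal Y=p^{\mathbb Z_{\ge0}}\cup(\lambda_2/\lambda_3)p^{\mathbb Z}.$$

All Pochhammer symbols below have base $p$. Put $\varphi_m(x)=\prod_{j=0}^{m-1}(x-p^j)$. The ${}_2\phi_2$ in (1.2) is the entire function

$$H(x,y)=\sum_{m\ge0}\frac{(-ab)^mp^{m(m-1)/2}}{(p,a,b)_m}\,\varphi_m(x)\varphi_m(y).$$

**Theorem 5.2.** *With $w$ as in (1.2),*

$$\langle y|R|x\rangle=\sigma(x)\sigma'(y)\,\frac{q^{\alpha\beta}(a,b)_\infty}{(p)_\infty}\sqrt{w(x)w(y)}\,H(x,y).$$

*The signs $\sigma,\sigma'$ are constant on positive arguments and alternate on negative ones. They may depend on $\alpha,\beta$.*

*Proof.* Here $\gamma(x)$ has the sign of $-x$. Conjugation by $\sigma\sqrt w$ turns $J$ into the operator

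$$\mathcal Df(x)=\frac{(1-ax)(1-bx)\big(f(x)-f(px)\big)+p(1-x)\big(f(x)-f(x/p)\big)}{abx^2}.$$

From $\varphi_m(x)-\varphi_m(px)=(1-p^m)x\varphi_{m-1}(x)$ we get

$$\mathcal D\varphi_m=(1-p^m)\Big(\varphi_m+\frac{(1-ap^{m-1})(1-bp^{m-1})}{abp^{m-1}}\varphi_{m-1}\Big).$$

Hence $\mathcal DH(\cdot,y)=(1-y)H(\cdot,y)$.

*Growth.* The weight $w$ decays faster than any power as $x\to-\infty$. For $y\in\mathcal Y$, we claim that $H(\cdot,y)$ has polynomial growth on $\mathcal X$. If $y>0$, it is a polynomial. If $y<0$, we use Jackson's transformation [GR, (III.4)],

$${}_2\phi_1(u,v;c;p,t)=\frac{(ut)_\infty}{(t)_\infty}\,{}_2\phi_2(u,c/v;c,ut;p,vt).$$

Apply it with $c=a$, $t=bx$ and $\{u,v\}=\{1/x,ay\}$, in both orders. This gives

$$H(x,y)=\frac1{(b)_\infty}\sum_{m\ge0}\frac{(ax,ay)_m}{(p,a)_m}\,(abxyp^m)_\infty\,(-b)^mp^{m(m-1)/2}.$$

For large negative $x\in\mathcal X$ we have $abxy=p^{-N}$, so only terms with $m>N$ remain. In them $|(ax)_m|\,p^{m(m-1)/2}\le c^N$ for a constant $c$. The claim follows.

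*Orthogonality.* For functions $f$ and $g$,

$$ab\,w\,(g\,\mathcal Df-f\,\mathcal Dg)=\operatorname{sgn}(x)\big(\omega(x)-\omega(x/p)\big),$$

where

$$\omega(x)=\frac{(px)_\infty}{(pax,pbx)_\infty}\,\frac{f(x)g(px)-f(px)g(x)}{x}.$$

If $f$ and $g$ are entire with polynomial growth on $\mathcal X$, the sums over $x>0$ and $x<0$ are $\omega(0)$ and $-\omega(0)$. So $\mathcal D$ is symmetric on such functions. Put

$$\Gamma_\pm(y,y')=\sum_{\pm x>0}w(x)H(x,y)H(x,y').$$

The function $\Gamma_+$ is continuous, and $\Gamma_+(0,0)>0$ because $H(1,y)=1$. Therefore

$$\Gamma_+(y,y')=-\Gamma_-(y,y')\ne0\qquad\text{for distinct }y,y'\in\mathcal Y\text{ near }0.\tag{5.2}$$

*Constants.* Apply Lemma 5.1(a) to rows and to columns, noting that $H(x,y)\ne0$ for fixed $y$ and small $x\ne0$. It follows that $R=c_{s's}\,\sigma\sigma'\sqrt{w(x)w(y)}\,H$ from the sector $s$ to the sector $s'$, with real constants $c_{s's}$. Orthogonality of the rows of $R$ and (5.2) give

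$$c_{s'+}c_{s''+}=c_{s'-}c_{s''-}\qquad\text{for all }s',s''.$$

The columns give the analogous identity. So the four constants have the same modulus $c$, and their signs can be absorbed in $\sigma$ and $\sigma'$. The row $y=1$ gives $c^2w(1)\Sigma(a,b)=1$, where $\Sigma(a,b)=\sum_{x\in\mathcal X}w(x)$.

For any $0<a,b<1$, symmetry gives $\sum w\,\mathcal D\varphi_1=0$. So the mean of $x$ under $w$ is $(a+b-1)/(ab)$, and

$$\Sigma(pa,b)=\sum(1-ax)w(x)=\frac{1-a}{b}\,\Sigma(a,b).$$

As $a\to1$, only the term $x=1$ survives on the right, giving $\Sigma(p,b)=1/(b\,(b)_\infty)$. Hence $\Sigma(p^\alpha,p^\beta)=p^{-\alpha\beta}(p)_\infty/(a,b)_\infty$, which yields the stated $c$. ∎

The difference equation and the orthogonality of $H$ are those of the $q$-Meixner functions in [GK]. The parameters of Section 4.4 only multiply the elements by exponentials of linear forms in the indices. In contrast, $z$ moves the lattice on which $w$ and $H$ are evaluated.

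### 5.3 Uniqueness

**Corollary 5.3.** *(a) Every unitary $\mathcal H_{121}(\lambda)\to\mathcal H_{212}(\lambda)$ that preserves right labels and solves (2.4) arises from $R$ by multiplying each input sector and each output sector by a phase.*

*(b) There is no unitary solution of (2.4) between the two sectors (Weyl, Weyl, Weyl).*

*Proof.* Within a block, every component of $R$ between two sectors is nonzero. This follows from unitarity if one side has a single sector, and from Theorem 5.2 otherwise. By Lemma 5.1(b), any bounded solution arises by multiplying these components by constants $u_{s's}$.

If one side has a single sector, unitarity forces $|u_{s's}|=1$. In the alternating block, (5.2) gives $u_{s'+}\bar u_{s''+}=u_{s'-}\bar u_{s''-}$. Together with the row norms, this proves (a). By (5.2), the rows of the component between the Weyl sectors are not mutually orthogonal. This proves (b). ∎

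## 6 Complex $q$ and $z$

Set $\mu_+=1$ and $\mu_-=z$. Let $\Omega$ be the universal cover of

$$\{(q,z):0<|q|<1,\ z\in\mathbb C^\times\setminus q^{2\mathbb Z}\}.$$

Fix a lift of the domain $0<q<1$, $z<0$, and call its points *real*. A holomorphic function vanishing on an open set of real points is zero. The coefficients in (2.2) extend holomorphically to $\Omega$, and each is either identically zero or nowhere zero.

### 6.1 Growth estimates

The following lemma holds on $\Omega$, and on any connected cover of an open subset of $\Omega$ containing the real points.

**Lemma 6.1.** *Let $f_m$ be holomorphic functions. Suppose that, on each compact set and for large $m$, $f_m=a_mf_{m+1}+b_mf_{m-1}$ with holomorphic coefficients converging uniformly to $a_\infty$ and $b_\infty$.*

*(a) If $a_\infty=b_\infty=0$ and $(f_m)$ is bounded at each real point, then $f_m=O(2^{-m})$ locally uniformly.*

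*(b) If, at some point, $a_\infty\ne0$ and the roots of $a_\infty r^2-r+b_\infty$ have modulus less than $\rho$, then $f_m=O(\rho^m)$ uniformly near that point.*

*Proof.* (a) Take a relatively compact connected open set containing real points. On it, $|a_m|+|b_m|\le\frac12$ for $m>m_0$. A Neumann series gives a unique bounded solution $g$ on $m\ge m_0$ with $g_{m_0}=1$. It is holomorphic and is $O(2^{-m})$. The identity $f_m=f_{m_0}g_m$ holds at real points, hence on the whole set.

(b) Choose a norm on $\mathbb C^2$ in which the limiting transfer matrix has norm less than $\rho$. ∎

We apply the lemma along (4.2) to holomorphic matrices that agree, up to sign on each pair of sectors, with $R$ at real points.

*Outer factors.* These obey the recursion given by (5.1), with $x\propto\tau$. As $\tau\to\infty$, we have $\gamma\to0$ and $\delta-(1-y)\to y\ne0$, so (a) applies. As $\tau=\tau_0p^m\to0$, the characteristic equation is

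$$q^{-1}r^2\pm(1+p)r+q^3=0.$$

Its roots have moduli $|q|$ and $|q|^3$.

*Middle factors.* Two of the entries of (2.4) are

$$D_1B_3R=RD_1B_2-B_1D_2A_3R,\qquad A_1C_3R=RA_1C_2-C_1A_2D_3R.$$

Multiply the first on the left by $A_1C_3$, which commutes with $B_1D_2A_3$, and substitute the second. On matrix elements this gives

$$C_1A_2D_3\,R\,D_1B_2+B_1D_2A_3\,R\,A_1C_2=q\big[\kappa_3'-\kappa_1'-\kappa_2+(1+p)\kappa_1\kappa_2-p\kappa_1'\kappa_2\kappa_3\big]R.\tag{6.1}$$

This is a three-term recursion along $\kappa_3'\propto\tau$ and $\kappa_1,\kappa_2'\propto\tau^{-1}$. That is the direction in which $R_{135}$ varies on the right side of (1.1).

As $\tau\to\infty$, the bracket has order $|\tau|$ and the other two coefficients have order $|\tau|^{1/2}$, so (a) applies. As $\tau\to0$, those two coefficients are asymptotic to $\pm q\kappa_1\kappa_2$ and $\pm q^3\kappa_1\kappa_2$, with equal signs. The characteristic equation is

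$$r^2\mp(1+p)r+p=0,$$

with roots of moduli $1$ and $|p|$.

The system (2.4) is carried to itself, with $B$ and $C$ interchanged, by exchanging sites $1$ and $3$, and also by transposing $R$. These operations give the same estimates for the other three middle factors.

Consequently, the summands on both sides of (1.1) decay geometrically, locally uniformly. As $\tau\to\infty$, all four factors decay. As $\tau=\tau_0p^m\to0$, their product is $O(\rho^m)$ for every $\rho>|p|$. The sums in $RR^t$ and $R^tR$ converge locally uniformly as well.

### 6.2 Continuation of $R$

**Theorem 6.2.** *There is a holomorphic function $\Theta$ on $\Omega$, positive at real points, with the following property. On the universal cover of $\{\Theta\ne0\}$, there are holomorphic matrices $R$ that satisfy (2.4), $RR^t=R^tR=1$ and (1.1), for every choice of signs on four wires. All sums converge absolutely. At real points these matrices agree with (4.1) up to signs depending only on the sectors. Formula (4.5) then gives solutions for all parameters $(r,s,t,w)$.*

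*Proof.* With four wires, only finitely many triples of labels and pairs of sectors occur. For each pair we continue one row or one column.

In the alternating block, take a row from Theorem 5.2. It is holomorphic on $\Omega$ once a sign is chosen.

In any other block, one side has a single sector; say it is the input side. Its lines have endpoints, since it is not (Weyl, Weyl, Weyl). At real points a row therefore equals $\pm f/(\sum f^2)^{1/2}$, where $f$ is the eigenvector of $J$ normalized to $1$ at an endpoint. The entries of $f$ are holomorphic on $\Omega$. The estimates for outer factors apply to $f$, so $\sum f^2$ is holomorphic too. Let $\Theta$ be the product of these finitely many sums.

The proof of Lemma 5.1(b) now continues all other entries, since it divides only by nonvanishing coefficients from (2.2). We obtain finitely many holomorphic candidates, differing by signs. At each real point, one of them equals (4.1). All of them satisfy (2.4), because it holds at real points.

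By Section 6.1, for each candidate the entries of $RR^t-1$, of $R^tR-1$, and of the difference of the two sides of (1.1) are holomorphic. Suppose every candidate had such an entry that is not identically zero. The product of these entries, one for each candidate, would be a nonzero holomorphic function. By Theorem 4.2 it would vanish at every real point, which is impossible. So one candidate satisfies all the equations identically.

Finally, $h$ is holomorphic on $\Omega$, and the proof of Theorem 4.4 applies unchanged. ∎

At non-real points we do not claim that $R$ is a bounded operator.

## A Existence of the highest weight modules

**Proposition A.1.** *Every admissible $\lambda$ is the weight of a nonzero singular vector of some reflection matrix.*

*Proof.* Write $\mu=\mu_+$, $\nu=\mu_-$ and $\theta=\sqrt{-\mu\nu}$. By Proposition 3.2, anti-Fock crossings permute the signs arbitrarily. So it suffices to realize one weight for each signature. We do this by induction, keeping the relation $(K-\mu)(K-\nu)=0$. The scalar matrices $\mu$ and $\nu$ realize the definite signatures.

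Let $K^\circ$ have size $n-2$, with a singular vector $u$ of weight $\lambda^\circ$. Put

$$K=\begin{pmatrix}0&0&\theta\\0&K^\circ&0\\\theta&0&\mu+\nu\end{pmatrix},\qquad k=\begin{pmatrix}0&\theta\\\theta&\mu+\nu\end{pmatrix}.$$

This follows the pattern of the scalar solutions in [M].

*$K$ is a reflection matrix.* Split $\mathbb C^n$ into outer and inner coordinates. On inner $\otimes$ inner, the equation is that of $K^\circ$. On outer $\otimes$ outer, (3.1) shows that $qe_1\otimes e_n-e_n\otimes e_1$ is an eigenvector of $W$. This vector spans one of the two eigenspaces of $G$ there, so the self-adjoint operators $G$ and $W$ commute.

Identify the two mixed summands by the flip. With $\xi=q-q^{-1}$ and $\Pi=\operatorname{diag}(0,1)$ on the outer coordinates,

$$G=\begin{pmatrix}\xi\Pi&1\\1&\xi(1-\Pi)\end{pmatrix},\qquad W=\begin{pmatrix}\xi(K^\circ)^2\Pi&K^\circ k\\K^\circ k&\xi\theta^2\Pi\end{pmatrix}.$$

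Since $\Pi k-k(1-\Pi)=(\mu+\nu)\Pi$, these commute because $(K^\circ-\mu)(K^\circ-\nu)=0$.

*A singular vector.* Call a vector $u$ *paired at $m$* if

- $K_{am}u=\theta\delta_{an}u$ and $K_{an}u=(\theta\delta_{am}+(\mu+\nu)\delta_{an})u$ for all $a$;
- $K_{ab}u=\delta_{ab}\lambda_bu$ for $a\le b$ and $b\ne m,n$, with scalars $\lambda_b$.

The given $u$ is paired at $1$. Suppose $u$ is paired at $m<n-1$. Using $\mathbf a|0\rangle=0$ and $\mathbf k|0\rangle=|0\rangle$, one checks column by column that $u\otimes|0\rangle$ is paired at $m+1$ for $T_m^*KT_m$. The new scalar in position $m$ is $p\lambda_{m+1}$, and the others are unchanged.

We thus reach a vector $u$ paired at $n-1$. Choose $0\ne\psi\in F$ with $\theta\,\mathbf a\psi=\nu\,\mathbf k\psi$. It exists because the ratios of its successive coefficients tend to zero. Then $(k-\nu)\binom{\mathbf k\psi}{\mathbf a\psi}=0$.

Together with (2.5), this shows that $u\otimes\psi$ is singular for $T_{n-1}^*KT_{n-1}$, of weight $(p\lambda^\circ,p\mu,\nu)$. This weight is admissible with the same $\mu_\pm$, and has one more sign of each kind. ∎
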